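\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\CRes}{{\sf C}}
\newcommand{\Mmc}{\mathcal{M}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\aaf}{\mathfrak a}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\op}{op}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Algebraic discrete Morse theory via generators]{Algebraic discrete
Morse theory via a generating set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The main theorem of algebraic discrete Morse theory, in the form given by
J\"ollenbeck and Welker, says that explicit sums over paths define a homotopy
equivalence between a complex of free modules and its Morse complex. We give a
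short proof which uses no induction, no change of basis and no perturbation
lemma. It has three steps:
\begin{itemize}
\item[(i)] Splitting paths at their beginning gives the values of the
  projection and of the homotopy on the critical cells, on the upper cells of
  the matching, and on the boundaries of the upper cells.
\item[(ii)] Splitting paths at their end shows that these elements generate
  the complex.
\item[(iii)] The theorem follows from two identities, which are read off on
  the generators.
\end{itemize}
The ring and the ranks are arbitrary. The proof applies whenever the sums
defining the maps and the homotopy are finite.
\end{abstract}

\maketitle

\section{Introduction}

Forman's discrete Morse theory \cite{forman} removes matched pairs of cells
from a CW-complex while keeping its homotopy type. Versions for chain
complexes were found by J\"ollenbeck and Welker \cite{jw,jwmem}, by Sk\"oldberg
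\cite{sk1} and by Kozlov \cite{kozlov}. The subject of this paper is the main
theorem of \cite{jw}, Theorem 2.2 there, from which all resolutions in that
paper are derived. It describes the differential of the Morse complex, and
mutually inverse homotopy equivalences $f$ and $g$, as sums over paths. The
homotopy $\chi$ is a sum of the same kind.

Several proofs are known. The one in \cite[Appendix B]{jw} is an induction on
the size of the matching, followed by a case analysis for each identity.
Sk\"oldberg \cite{sk1} builds a splitting homotopy by recursion and then
identifies the image of the associated projection. Kozlov \cite{kozlov} orders
the cells and performs one change of basis for each matched pair. One can also
use Gaussian elimination \cite{barnatan,maltoni}. This requires either
following the paths through successive eliminations, or inverting a block of
the differential and expanding the inverse into paths. The shortest derivations
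we know \cite{rs,sk2,clz} quote the homological perturbation lemma, whose proof
then carries the verification of all the identities.

Here the path sums are used as they stand. Write $\alpha$ for the cell of
higher degree in a matched pair. Then
\[ f(\alpha)=f(\partial\alpha)=0,\qquad \chi(\alpha)=0,\qquad
   \chi(\partial\alpha)=-\alpha, \]
and the elements $\alpha$ and $\partial\alpha$ generate the complex together
with the critical cells. On these generators the required identities hold by
inspection. We need no ordering of the cells, no inverse matrix and no
auxiliary complex, and we quote no result.

The ingredients have predecessors. The chains $\partial\alpha$ serve as new
basis elements in \cite{kozlov} and in Gaussian elimination. Conant,
Schneiderman and Teichner \cite[Section 3]{cst} obtain $f$ as a
quasi-isomorphism by factoring out the matched pairs. For simplicial complexes
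and coefficients modulo $2$, the formulas for $f$ in Lemma \ref{values}
correspond to the reference map of Bertrand and Najman \cite{bn}. The recursion
for $\chi$ in the proof of that lemma is essentially the one by which
Sk\"oldberg \cite{sk1} defines his homotopy. What we add is the observation
that generation suffices: once $f$ and $\chi$ are evaluated together on the
generators, the whole theorem reduces to a table with three rows.

In Section \ref{secmorse} we fix the notation and state the theorem.
Section \ref{secproof} contains the complete proof.

For infinite bases a finiteness assumption is needed. It is tacit in \cite{jw},
and without it the statement is false. We assume only that the sums defining
the maps and the homotopy are finite. In Section \ref{secbar} we check that
this is automatic for the type of matching used in \cite{jw} to construct
resolutions. Appendix \ref{secfinite} gives general criteria and the
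counterexample.

\section{Algebraic discrete Morse theory}\label{secmorse}

Let $R$ be a ring with $1$, not necessarily commutative, and let
$\CRes_\bullet=(C_i,\partial)_{i\ge0}$ be a complex of free left $R$-modules.
Fix a basis $X_i$ of each $C_i$ and call its elements the \emph{cells} of degree
$i$. For $c\in X_i$ write
\[ \partial c=\sum_{c'\in X_{i-1}}[c:c']\,c'. \]
The graph $G(\CRes_\bullet)$ has the cells as vertices, and an edge $c\to c'$ of
weight $[c:c']$ whenever $[c:c']\neq0$.

\begin{Def}\label{matching}
An \emph{acyclic matching} is a set $\Mmc$ of edges of $G(\CRes_\bullet)$ with
the following properties:
\begin{enumerate}
\item (Matching) No two edges of $\Mmc$ share a cell.
\item (Invertibility) The weight of each edge of $\Mmc$ is a unit of $R$.
\item (Acyclicity) There is no directed cycle in the graph $G_\Mmc$ obtained by
  replacing each edge $\alpha\to\beta$ of $\Mmc$ by an edge $\beta\to\alpha$ of
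  weight $-[\alpha:\beta]^{-1}$.
\end{enumerate}
\end{Def}

In \cite{jw} the units in (2) are also required to be central. We will not need
this. Given $\Mmc$, we use the following terms.

\begin{enumerate}
\item If $\alpha\to\beta$ belongs to $\Mmc$, then $\alpha$ is an \emph{upper}
  cell, $\beta$ is a \emph{lower} cell, and the two are \emph{partners}. All
  other cells are \emph{critical}. The critical cells of degree $i$ form the
  set $X_i^\Mmc$, and $C_i^\Mmc\subset C_i$ is the free module they span.
\item The reversed edges of $G_\Mmc$ are called \emph{upward}, and its other
  edges \emph{downward}.
\item A \emph{path} is a sequence $c_0\to\cdots\to c_r$ of consecutive edges of
  $G_\Mmc$, with $r\ge0$. Its weight is the product of the weights of its
  edges, taken from left to right. The trivial path ($r=0$) has weight $1$.
\item $\Gamma(c,c')$ is the sum of the weights of the paths from $c$ to $c'$.
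\end{enumerate}

We define four $R$-linear maps by their values on cells:
\begin{align*}
f&:C_i\to C_i^\Mmc, &
  f(c)&=\sum_{c'\in X_i^\Mmc}\Gamma(c,c')\,c',\\
\chi&:C_i\to C_{i+1}, &
  \chi(c)&=\sum_{c'\in X_{i+1}}\Gamma(c,c')\,c',\\
\partial^\Mmc&:C_i^\Mmc\to C_{i-1}^\Mmc, &
  \partial^\Mmc(c)&=\sum_{c'\in X_{i-1}^\Mmc}\Gamma(c,c')\,c',\\
g&:C_i^\Mmc\to C_i, &
  g(c)&=\sum_{c'\in X_i}\Gamma(c,c')\,c'.
\end{align*}
For these definitions to make sense we assume:

\medskip
\noindent (Finiteness) Each of these sums, and each $\Gamma(c,c')$ occurring in
them, has only finitely many non-zero terms.
\medskip

This holds for every acyclic matching if all $X_i$ are finite, if $\Mmc$ is
finite, or more generally if $G_\Mmc$ has no infinite path
(Proposition \ref{finite}).

\begin{Thm}[{\cite[Theorem 2.2]{jw}}]\label{morse}
Let $\Mmc$ be an acyclic matching satisfying {\rm (Finiteness)}. Then
$\CRes^\Mmc_\bullet=(C_i^\Mmc,\partial^\Mmc)_{i\ge0}$ is a complex of free
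$R$-modules, $f$ and $g$ are chain maps, and
\[ fg=\id,\qquad gf=\id+\partial\chi+\chi\partial. \]
Thus $\CRes_\bullet$ and its Morse complex $\CRes_\bullet^\Mmc$ are homotopy
equivalent, and $H_i(\CRes_\bullet)\cong H_i(\CRes^\Mmc_\bullet)$ for all $i$.
\end{Thm}

\section{Proof of the theorem}\label{secproof}

We state two lemmas, deduce the theorem, and then prove the lemmas.

\begin{Lem}\label{values}
Let $c$ be a critical cell and $\alpha$ an upper cell. Then
\begin{itemize}
\item[(P1)] $f(c)=c$ and $\chi(c)=f(\alpha)=\chi(\alpha)=0$,
\item[(P2)] $\partial^\Mmc(c)=f(\partial c)$ and $g(c)=c+\chi(\partial c)$,
\item[(P3)] $f(\partial\alpha)=0$ and $\chi(\partial\alpha)=-\alpha$.
\end{itemize}
\end{Lem}

\begin{Lem}\label{generate}
For every cell $c$, only upper cells occur in $\chi(c)$, and no lower cell
occurs in $c+\partial\chi(c)$. Hence the critical cells, the upper cells and
the boundaries of the upper cells generate $\CRes_\bullet$ as a module.
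\end{Lem}

\begin{proof}[Proof of Theorem \ref{morse}]
Let $c$ be critical and $\alpha$ upper. From (P1), (P3) and $\partial^2=0$ we
obtain the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c||c|c}
x & \partial^\Mmc f(x) & f(\partial x) & gf(x)
  & x+\partial\chi(x)+\chi(\partial x)\\ \hline
c & \partial^\Mmc(c) & f(\partial c) & g(c) & c+0+\chi(\partial c)\\
\alpha & 0 & 0 & 0 & \alpha+0-\alpha\\
\partial\alpha & 0 & 0 & 0 & \partial\alpha-\partial\alpha+0
\end{array}
\]
In each pair of columns the entries agree, in the first row by (P2). So
Lemma \ref{generate} gives
\[ \partial^\Mmc f=f\partial,\qquad gf=\id+\partial\chi+\chi\partial. \]
Since $\id+\partial\chi+\chi\partial$ commutes with $\partial$, it follows that
\[ \partial^\Mmc\partial^\Mmc f=f\partial\partial=0,\qquad
   \partial gf=gf\partial=g\partial^\Mmc f. \]
By (P1) the map $f$ is surjective, so $\partial^\Mmc\partial^\Mmc=0$ and
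$\partial g=g\partial^\Mmc$. Finally, $g(c)-c=\chi(\partial c)$ is a combination
of upper cells, and $f$ sends these to $0$. Hence $fg(c)=c$.
\end{proof}

Both lemmas rest on one property of paths.

\medskip
\noindent $(*)$ \emph{A non-trivial path that contributes to $f$ or $\chi$
begins with an upward edge. A path that contributes to $\chi$ also ends with an
upward edge.}
\medskip

Indeed, an upward edge leads from a lower cell to an upper cell, so two upward
edges are never consecutive. Consider a path starting in $X_i$. If its first
edge is downward, then each upward edge directly follows a downward one. The
path therefore ends in degree less than $i$, or at an upper cell of degree $i$,
and contributes to neither map. If its last edge is downward, then each upward
edge directly precedes a downward one, so the path does not end in $X_{i+1}$.

\begin{proof}[Proof of Lemma \ref{values}]
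{\sf Property (P1):} No upward edge starts at $c$ or at $\alpha$. By $(*)$ only
trivial paths can contribute.

\smallskip
\noindent{\sf Property (P2):} Let $c\in X_i^\Mmc$. Sorting the non-trivial
paths from $c$ by their first edge gives
\[ \Gamma(c,c'')=\delta_{c,c''}+\sum_{c'\in X_{i-1}}[c:c']\,\Gamma(c',c''), \]
where $\delta$ is the Kronecker symbol. For $c''\in X^\Mmc_{i-1}$ this is the
first formula, and for $c''\in X_i$ it is the second.

\smallskip
\noindent{\sf Property (P3):} Let $\beta$ be the partner of $\alpha$, and write
\[ \partial\alpha=a\beta+y,\qquad a=[\alpha:\beta],\qquad
   y=\sum_{c'\neq\beta}[\alpha:c']\,c'. \]
Since $\beta$ is not critical, $(*)$ shows that every path contributing to
$f(\beta)$ or $\chi(\beta)$ begins with $\beta\to\alpha$, an edge of weight
$-a^{-1}$. Either the path stops there, or it continues with an edge
$\alpha\to c'$, $c'\ne\beta$, and then with a path from $c'$. Thus
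\[ f(\beta)=-a^{-1}f(y),\qquad \chi(\beta)=-a^{-1}\bigl(\alpha+\chi(y)\bigr). \]
Multiplying by $a$ from the left gives $f(a\beta+y)=0$ and
$\chi(a\beta+y)=-\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{generate}]
Let $c\in X_i$. By $(*)$ only upper cells occur in $\chi(c)$. Let
$\beta\in X_i$ be a lower cell with partner $\alpha$. Again by $(*)$, a path from
$c$ to $\alpha$ ends with $\beta\to\alpha$. The part before this edge is either
trivial, or it enters $\beta$ by a downward edge $c'\to\beta$ with
$c'\neq\alpha$. Thus
\[ \Gamma(c,\alpha)=-\Bigl(\delta_{c,\beta}
   +\sum_{c'\in X_{i+1}\setminus\{\alpha\}}\Gamma(c,c')\,[c':\beta]\Bigr)
   [\alpha:\beta]^{-1}. \]
Multiplying by $[\alpha:\beta]$ from the right gives
\[ \delta_{c,\beta}+\sum_{c'\in X_{i+1}}\Gamma(c,c')\,[c':\beta]=0. \]
The left side is the coefficient of $\beta$ in $c+\partial\chi(c)$. The last
assertion follows from $c=\bigl(c+\partial\chi(c)\bigr)-\partial\chi(c)$.
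\end{proof}

This completes the proof of Theorem \ref{morse}.

\begin{Rem}
Acyclicity was not used above. Its only role is to help ensure (Finiteness).
\end{Rem}

The side conditions of \cite{sk2} and the decomposition of \cite{kozlov} were
not needed either, but they now follow at once.

\begin{Cor}
Under the assumptions of Theorem \ref{morse} we have $f\chi=0$, $\chi^2=0$ and
$\chi g=0$. Moreover, $\CRes_\bullet$ is the direct sum of the subcomplexes
$g(\CRes^\Mmc_\bullet)$ and $\ker f$, and the elements $\alpha$ and
$\partial\alpha$, for $\alpha$ upper, form a basis of $\ker f$.
\end{Cor}

\begin{proof}
The values of $\chi$ are combinations of upper cells, so the three identities
follow from (P1) and (P2). The direct sum comes from $fg=\id$. The elements
$\alpha$ and $\partial\alpha$ lie in $\ker f$. They generate it, since $f(x)=0$
implies $x=-\partial\chi(x)-\chi(\partial x)$. If
$\sum r_\alpha\alpha+\sum s_\alpha\partial\alpha=0$, then applying $\chi$ shows
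that all $s_\alpha$ vanish, and hence so do all $r_\alpha$.
\end{proof}

\section{Application to the Bar and the Hochschild complex}\label{secbar}

The complexes to which the theorem is applied in \cite[Sections 3--5]{jw} have
infinite rank in general. We show that (Finiteness) places no restriction on
these applications.

Let $k$ be a field, and let $A$ be the quotient of $k[x_1,\ldots,x_n]$ or of
$k\langle x_1,\ldots,x_n\rangle$ by a two-sided ideal
$\aaf\subset(x_1,\ldots,x_n)$. Fix a monomial order that refines the degree,
and let $\Gc$ be the set of standard monomials of positive degree. Let
$\CRes_\bullet$ be the normalized Bar resolution of $k$ over $A$, or the
normalized Hochschild resolution of $A$ over $A\otimes A^{\op}$. In both cases
the cells are the tuples $[w_1|\cdots|w_l]$ with entries in $\Gc$. The
matchings in \cite[Sections 3--5]{jw} consist of edges of the form
\begin{equation}\label{merge}
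[\cdots|u|v|\cdots]\to[\cdots|uv|\cdots],\qquad uv\in\Gc.
\end{equation}

\begin{Cor}
Every acyclic matching $\Mmc$ on $\CRes_\bullet$ whose edges have the form
\eqref{merge} satisfies {\rm (Finiteness)}. Hence $\CRes^\Mmc_\bullet$ is a free
resolution of $k$ over $A$, respectively of $A$ over $A\otimes A^{\op}$.
\end{Cor}

\begin{proof}
Define the size of a cell as the sum of the degrees of its entries. A term of
the differential either deletes an outer entry, or replaces two adjacent entries
by a monomial from the normal form of their product. Neither operation increases
the size, and the edges \eqref{merge} preserve it. So the size never increases
along a path in $G_\Mmc$. There are only finitely many cells of bounded size,
and no path visits a cell twice. Thus only finitely many paths start at a given
cell, and Theorem \ref{morse} applies.
\end{proof}

\appendix

\section{The finiteness condition}\label{secfinite}

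\begin{Prop}\label{finite}
An acyclic matching $\Mmc$ satisfies {\rm (Finiteness)} in each of the following
cases:
\begin{enumerate}
\item $G_\Mmc$ contains no infinite path $c_0\to c_1\to\cdots$.
\item $\Mmc$ is finite.
\item Every $X_i$ is finite.
\end{enumerate}
\end{Prop}

\begin{proof}
Only finitely many edges leave any cell. So if infinitely many paths start at
$c_0$, then infinitely many of them begin with the same edge $c_0\to c_1$.
Repeating this argument at $c_1$, and so on, produces an infinite path. This
proves (1).

Now suppose that an infinite path starts in $X_i$. By acyclicity its cells are
distinct. As degrees are non-negative, it contains infinitely many upward
edges, so $\Mmc$ is infinite. As no two upward edges are consecutive, it stays
in $X_0\cup\cdots\cup X_{i+1}$, so one of these sets is infinite. Hence (2) and
(3) each imply (1).
\end{proof}

Infinite paths are excluded by hypothesis in \cite{sk1} and \cite{rs}. The
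following variant of an example in \cite{rs} shows that Definition
\ref{matching} alone does not suffice.

\begin{Ex}
Let $R\neq0$, $X_0=\{v_0,v_1,\ldots\}$ and $X_1=\{e_0,e_1,\ldots\}$, with
$\partial e_j=v_{j+1}-v_j$ and no other cells. Match $e_j$ with $v_j$ for all
$j$. Then $G_\Mmc$ is the ray
\[ v_0\to e_0\to v_1\to e_1\to\cdots, \]
so the matching is acyclic. There are no critical cells, although
$H_0(\CRes_\bullet)\cong R$. Here (Finiteness) fails, because the formula for
$\chi(v_0)$ is the infinite sum $e_0+e_1+\cdots$.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{barnatan} D.~Bar-Natan, \emph{Fast Khovanov homology computations},
J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem{bn} G.~Bertrand and L.~Najman, \emph{Morse frames}, arXiv:2402.02874.

\bibitem{clz} J.~Chen, Y.~Liu and G.~Zhou, \emph{Algebraic Morse theory via
homological perturbation lemma}, arXiv:2404.10165.

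\bibitem{cst} J.~Conant, R.~Schneiderman and P.~Teichner, \emph{Tree homology
and a conjecture of Levine}, Geom. Topol. \textbf{16} (2012), 555--600.

\bibitem{forman} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math.
\textbf{134} (1998), 90--145.

\bibitem{jw} M.~J\"ollenbeck and V.~Welker, \emph{Resolution of the residue
class field via algebraic discrete Morse theory}, arXiv:math/0501179.

\bibitem{jwmem} M.~J\"ollenbeck and V.~Welker, \emph{Minimal resolutions via
algebraic discrete Morse theory}, Mem. Amer. Math. Soc. \textbf{197} (2009),
no.~923.

\bibitem{kozlov} D.~N.~Kozlov, \emph{Discrete Morse theory for free chain
complexes}, C. R. Acad. Sci. Paris, Ser. I \textbf{340} (2005), 867--872.

\bibitem{maltoni} L.~Maltoni, \emph{Reducing Rouquier complexes},
arXiv:2212.00691.

\bibitem{rs} A.~Romero and F.~Sergeraert, \emph{Discrete vector fields and
fundamental algebraic topology}, arXiv:1005.5685.

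\bibitem{sk1} E.~Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint},
Trans. Amer. Math. Soc. \textbf{358} (2006), 115--129.

\bibitem{sk2} E.~Sk\"oldberg, \emph{Algebraic Morse theory and homological
perturbation theory}, Algebra Discrete Math. \textbf{26} (2018), 124--129.

\end{thebibliography}

\end{document}
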